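\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\begin{center}
{\large \bf Closed-form gravitational waves in multi-fluid Universes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\centerline{\bf abstract}
We find all Friedmann models whose tensor modes can be obtained by
quadratures for every wavelength. The curvature is arbitrary, and the matter
is any finite mixture of non-interacting perfect fluids with constant real
parameters $w=p/\rho$. Apart from a stringlike component ($w=-1/3$), which is
always allowed, there are four families: one fluid with $1+3w=\pm2/m$, where
$m$ is a positive integer; the two fluids $1+3w=2/m$ and $1+3w=-2/m$
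together; dust with a cosmological constant; and radiation with a $w=-2/3$
fluid. In every other model at most countably many wavenumbers are solvable.
We sharpen this to finitely many for generic models that expand forever from
a big bang, and to a set of density zero for closed Universes that contain a
stringlike fluid, or both accelerating and decelerating matter. With
radiation, dust and a positive cosmological constant, no mode is solvable,
whatever the densities and the curvature.

\vspace{0.5cm}
keywords: cosmology, gravitational waves, exact solutions.

\section{Introduction}

The composition of the Universe and the geometry of its spatial sections are
two central questions of cosmology, and the expansion history alone does not
separate them. A fluid with $p=-\rho/3$ enters the Friedmann equation exactly
as curvature does, so a closed Universe can expand like an open one
\cite{kt}. Tensor perturbations are a useful additional probe, because in a
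perfect fluid they obey a single equation that involves the matter only
through the scale factor \cite{lk}. For one fluid this equation is easily
solved. Realistic models contain several fluids, and there one usually
matches solutions across eras or integrates numerically.

Fabris and Gon\c{c}alves \cite{fg} treated two kinds of mixture. For an
ordinary fluid with a stringlike fluid they expressed the modes through
hypergeometric functions, for each sign of the effective curvature. For an
ordinary fluid with a cosmological constant they gave only asymptotic forms.
Sasaki and Suzuki \cite{ss} later solved the case of dust, curvature and a
cosmological constant by quadratures, using Hermite's equation for the product
of two solutions. They noted that this equation has no polynomial solution
when radiation and dust are both present. Sasaki \cite{sasaki} applied the
method to some further combinations, among them a quintessence-like fluid and
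a model with radiation, curvature and a de Sitter phase. Bianchi, Dibitetto
and Morales \cite{bdm} described multi-fluid perturbations by generalized Heun
equations. For density perturbations with radiation, dust and a cosmological
constant, Stachowiak, Szyd{\l}owski and Maciejewski \cite{ssm} obtained
non-integrability results from differential Galois theory.

These works concern particular mixtures, and the failure of a polynomial
ansatz does not exclude other closed forms. In this article we decide the
question for all mixtures, with any number of fluids and with rational or
irrational equations of state. We also study individual wavenumbers. This is
needed for a closed Universe, whose spectrum is discrete, so that a statement
about generic wavenumbers says nothing about its physical modes.

Several of our tools are classical. The link between integrability for all
values of a spectral parameter and finite-gap potentials goes back to Drach
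\cite{drach}; see Brezhnev \cite{brezhnev}, and Combot \cite{combot} for
rational potentials. Our Lemma 1 is a version of this link. Lemma 2 is modelled
on the conditions at the poles of such potentials \cite{dg}. The count of
exponents in Section 3.3 adapts Kovacic's method \cite{kovacic} to a field
generated by incommensurable powers of the scale factor.

Section 2 describes the backgrounds. Section 3 states and proves the three
theorems. Section 4 gives some consequences for transfer functions, and
Section 5 contains our conclusions.

\section{Background solutions}

\subsection{General mixture}

We consider a stringlike fluid of density $\rho_{0s}/a^2$, possibly zero, and
$N\geq1$ further fluids with positive densities and distinct constants
$w_j\neq-1/3$. Each fluid is conserved separately. A cosmological constant
$\Lambda$ counts as a fluid with $w=-1$. With a prime for the derivative in
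conformal time $\eta$, and $W=a'/a$, the Friedmann equation is
\begin{equation}\label{F}
W^2=F(a)=\kappa+\sum_{j=1}^N c_j\,a^{s_j},\qquad s_j=-(1+3w_j),
\end{equation}
where $c_j=8\pi G\rho_{0j}/3$ and $\kappa=8\pi G\rho_{0s}/3-k$. Up to sign,
$\kappa$ is the effective curvature of \cite{fg}. Decelerating fluids have
$s_j<0$ and accelerating fluids have $s_j>0$. We call a model {\it one-sided}
if all the $s_j$ have the same sign. A one-sided model with $\kappa<0$ either
recollapses or bounces.

Let $\Gamma=\sum_j\Z s_j$, and let $R$ be the ring of finite sums
$\sum_{\gamma\in\Gamma}b_\gamma a^\gamma$ with complex coefficients. Since
$\Gamma$ is a free abelian group of finite rank, $R$ is a ring of Laurent
polynomials and has unique factorization. Its units are the monomials. We write
$K$ for its field of fractions and $\bar K$ for the algebraic closure of $K$.
We put $D=a\,d/da$, so that $f'=W\,Df$ and
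\begin{equation}
V\equiv\frac{a''}{a}=F+\frac12DF .
\end{equation}
We call $F$ {\it reduced} if it has no repeated irreducible factor in $R$.
This is the generic situation. For rational $w_j$ it means that $F$, as a
Laurent polynomial in a power of $a$, has no multiple non-zero root.

\subsection{Four special families}

The following families will be singled out by the perturbations. In each of
them $\kappa$ is arbitrary, and $m$ is any positive integer.

\begin{center}
\begin{tabular}{||c|c|c||}\hline
family & $F-\kappa$ & fluids \\ \hline
I & $c\,a^{-2/m}$ or $d\,a^{2/m}$ & one fluid, $1+3w=\pm2/m$ \\ \hline
II & $c\,a^{-2/m}+d\,a^{2/m}$ & two fluids, $1+3w=2/m$ and $-2/m$ \\ \hline
III & $c\,a^{-1}+d\,a^{2}$ & dust and $\Lambda$ \\ \hline
IV & $c\,a^{-2}+d\,a$ & radiation and walls ($w=-2/3$) \\ \hline
\end{tabular}
\end{center}

Family II begins with radiation and $\Lambda$ ($m=1$), dust and walls ($m=2$),
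and the pair $w=-1/9$, $w=-5/9$ ($m=3$). In this family $x=a^{1/m}$ satisfies
\begin{equation}
m^2x'^2=c+\kappa x^2+d\,x^4,\qquad
V=\kappa+\frac{m-1}{m}\,\frac{c}{x^2}+\frac{m+1}{m}\,d\,x^2 .
\end{equation}
Thus $x$ is in general a Jacobi elliptic function, and $V$ is one of the
finite-gap potentials of Darboux, Treibich and Verdier \cite{tv}. Family I is
the limit $d=0$ or $c=0$. In families III and IV, respectively $1/a$ and $a$
is an affine function of a Weierstrass function of $\eta$.

\section{Evolution of gravitational waves}

We write the tensor perturbation of the spatial metric as $a^2h\,Q_{ij}$,
where $Q_{ij}$ is a transverse traceless harmonic. Then \cite{lk}
\begin{equation}\label{h}
h''+2Wh'+\lambda h=0 .
\end{equation}
The amplitude used in \cite{fg} is $a^2h$, and the $\bar n^2$ of that paper is
our $\lambda$. The physical values are $\lambda>0$ for $k=0$, $\lambda\geq1$
for $k=-1$, and $\lambda=n^2-1$ with $n=3,4,\dots$ for $k=1$.

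A function is {\it Liouvillian} if it is obtained from rational functions of
$a$ by finitely many algebraic operations, integrations and exponentiations.
This covers every formula built from elementary functions and quadratures in
$a$, $\eta$ and cosmic time, including elliptic integrals. We call $\lambda$
{\it solvable} if (\ref{h}) has a non-zero Liouvillian solution. All its
solutions are then Liouvillian, by reduction of order.

\begin{theorem}
The following are equivalent:
(a) every complex $\lambda$ is solvable;
(b) uncountably many $\lambda$ are solvable;
(c) the model belongs to one of the families I--IV.
\end{theorem}

\begin{theorem}
Suppose that the model belongs to none of the families I--IV.
\begin{itemize}
\item[(a)] If $F$ is reduced, only finitely many $\lambda>0$ are solvable,
except possibly when the model is one-sided and $\kappa<0$.
\item[(b)] If $k=1$, the integers $n$ for which $n^2-1$ is solvable have
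density zero, except possibly when the model is one-sided and $\rho_{0s}=0$.
\end{itemize}
\end{theorem}

\begin{theorem}
Suppose that $\kappa\geq0$ or that an accelerating fluid is present. Then no
$\lambda>0$ is solvable in each of the following cases:
\begin{itemize}
\item[(a)] $F$ is reduced and the largest $w_j$ is $1$;
\item[(b)] $F$ is reduced and the two largest $w_j$ are $1/3$ and $0$;
\item[(c)] the $N$ fluids are radiation, dust and possibly $\Lambda$.
\end{itemize}
\end{theorem}

The exceptions in Theorem 2 are necessary. A closed Universe containing only
stiff matter has $a^2\propto\sin2\eta$ and lies outside the four families. Yet
for every odd $n$, the Legendre polynomial $P_{(n-1)/2}(\cos2\eta)$ solves
(\ref{h}).

We shall use the duality of \cite{bgv}. If $h$ solves (\ref{h}), then $a^2h'$
solves the same equation with $W$ replaced by $-W$, and this map is invertible
for $\lambda\neq0$. Hence the {\it dual model}, with $a\to1/a$ and
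$s_j\to-s_j$ and with the same $\kappa$ and $c_j$, has the same solvable
values. (The value $\lambda=0$ is always solvable.) Duality preserves families
I and II and exchanges III with IV.

\subsection{Solutions in the four families}

The function $\mu=ah$ obeys $\mu''+(\lambda-V)\mu=0$. The product $Y$ of two
solutions of this equation satisfies Hermite's equation
\begin{equation}\label{Y}
Y'''+4(\lambda-V)Y'-2V'Y=0 ,
\end{equation}
which has the first integral
\begin{equation}
\nu^2=\tfrac14\left(2YY''-Y'^2\right)+(\lambda-V)Y^2 .
\end{equation}
Conversely, any solution $Y\neq0$ of (\ref{Y}) gives solutions of (\ref{h}),
\begin{equation}\label{sol}
h_\pm=\frac{\sqrt Y}{a}\exp\left(\pm i\nu\int\frac{da}{aWY}\right),
\end{equation}
as one checks by substitution. So $\lambda$ is solvable whenever (\ref{Y}) has
a non-zero solution in $R$.

Dividing (\ref{Y}) by $W$, we write it as $\LL Y=0$ with
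$\LL=\LL_0+4\lambda D$. The action on powers of $a$ is
\begin{equation}\label{L}
\LL_0\,a^z=\kappa\,\phi_0(z)\,a^z+\sum_jc_j\,\phi_{s_j}(z)\,a^{z+s_j},
\end{equation}
where
\begin{equation}
\phi_s(z)=(z-2)\left(z+\tfrac s2\right)(z+2+s).
\end{equation}
We now find a solution in $R$ for every $\lambda$ in each family.

\begin{itemize}
\item {\bf Family I.} If $s=-2/m$, the span of the $a^{ls}$ with
$0\leq l\leq m-1$ is invariant under $\LL$, because $\phi_s(-2-s)=0$. If
$s=2/m$, the span with $0\leq l\leq m$ is invariant, because $\phi_s(2)=0$. In
both cases the matrix of $\LL$ is triangular, and its diagonal entry at $l=0$
vanishes. Hence $\LL$ has a kernel.

\item {\bf Family II.} For the same two reasons, the span of the $a^{2l/m}$
with $1-m\leq l\leq m$ is invariant. Moreover $\LL a^2=8\lambda a^2$. The
quotient by $a^2$ has the basis $|l|\leq m-1$. In this basis, consider the
matrix whose $(l',l)$ entry is the coefficient of $a^{-2l'/m}$ in
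$\LL a^{2l/m}$. It is antisymmetric, since $\phi_s(-z-s)=-\phi_s(z)$, and its
order $2m-1$ is odd. Its determinant therefore vanishes. So $\LL$ is singular
on the quotient, and hence on the whole span.

\item {\bf Families III and IV.} Solutions for $\lambda\neq0$ are given in the
table below, and are verified directly from (\ref{L}).
\end{itemize}

With $E=4\lambda-3\kappa$, the simplest two-fluid cases are:

\begin{center}
{\small\renewcommand{\arraystretch}{2.1}
\begin{tabular}{||c|c|c||}\hline
fluids & $Y$ & $\nu^2$ \\ \hline
radiation, $\Lambda$ & $\lambda+d\,a^2$ &
$\lambda(\lambda^2-\kappa\lambda+cd)$ \\ \hline
dust, walls & $\dfrac ca+E+3d\,a+\dfrac{9d^2a^2}{4\lambda}$ &
$(\lambda-\kappa)E^2-\dfrac{cd}{2}(28\lambda-27\kappa)
+\dfrac{81c^2d^2}{16\lambda}$ \\ \hline
dust, $\Lambda$ & $\dfrac ca+E+\dfrac{dE\,a^2}{\lambda}$ &
$(\lambda-\kappa)\left(E^2+\dfrac{27c^2d}{4\lambda}\right)$ \\ \hline
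radiation, walls & $E+3d\,a+\dfrac{9d^2a^2}{4\lambda}$ &
$(\lambda-\kappa)\left(E^2+\dfrac{27cd^2}{4\lambda}\right)$ \\ \hline
\end{tabular}}
\end{center}

The third line is the solution of \cite{ss}. In view of \cite{ss,sasaki} we
claim no priority for the individual lines of this table. We have proved that
(c) implies (a) in Theorem 1, and (a) obviously implies (b).

\subsection{Exclusion of all other mixtures}

The functions $\psi=Dh/h$ and $\chi=\mu'/\mu=W(\psi+1)$ satisfy the equivalent
Riccati equations
\begin{eqnarray}
D\psi+\psi^2+b\psi+\frac{\lambda}{F}&=&0,\qquad b=2+\frac{DF}{2F},
\label{psi}\\
\chi'+\chi^2&=&V-\lambda . \label{chi}
\end{eqnarray}
We use two standard facts.
\begin{enumerate}
\item The value $\lambda$ is solvable if and only if (\ref{psi}) has a
solution in $\bar K$. In that case it has one of degree $M\leq12$ over $K$
\cite{kovacic,su}.
\item Formal series in real powers of $a$, with well-ordered sets of
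exponents, form an algebraically closed field \cite{maclane}. Expansion at
$a=0$ thus embeds $\bar K$ in this field, and $D$ acts term by term. In
particular, an element of $D\bar K$ has no constant term. The same holds at
$a=\infty$, with powers of $1/a$.
\end{enumerate}

Let $\psi_1,\dots,\psi_M$ be the conjugates over $K$ of an algebraic solution
of (\ref{psi}). They all solve (\ref{psi}). We call $\tau=\sum_r\psi_r\in K$
a {\it trace} for $\lambda$. The power sums $\pi_l=\sum_r\psi_r^l$ satisfy
\begin{equation}\label{pi}
\pi_0=M,\qquad\pi_1=\tau,\qquad
\pi_{l+1}=-\frac{D\pi_l}{l}-b\pi_l-\frac\lambda F\pi_{l-1}.
\end{equation}
So $M$, $\lambda$ and $\tau$ determine the polynomial $Q(X)=\prod_r(X-\psi_r)$.
The roots of a monic polynomial $Q$ all solve (\ref{psi}) exactly when
\begin{equation}\label{div}
Q\quad\mbox{divides}\quad
Q^D-\left(X^2+bX+\lambda/F\right)\partial_XQ ,
\end{equation}
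where $Q^D$ is obtained by applying $D$ to the coefficients.

\begin{lemma}
Let $U\subset R$ be a finite-dimensional space. Suppose that infinitely many
$\lambda$ have a trace that is a quotient of two elements of $U$. Then there
is a polynomial $Y=\lambda^g+Y_1\lambda^{g-1}+\dots+Y_g$, with $Y_l\in R$, such
that $\LL Y=0$ identically in $\lambda$.
\end{lemma}

\noindent{\it Proof.} We may fix $M$. Write $\tau$ as a quotient of two
elements of $U$ with unknown coefficients, and define $Q$ through (\ref{pi}).
Condition (\ref{div}) becomes a finite system of polynomial equations in
$\lambda$ and these coefficients, with the requirement that the denominator
be non-zero. The solutions form a constructible set whose projection to the
$\lambda$ line is infinite. Hence the system has a solution over the algebraic
closure of $\C(\lambda)$, where $\lambda$ is now an indeterminate.

Let $\mathcal P$ be the field of Puiseux series in $1/\lambda$ with
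coefficients in $\bar K$. It is algebraically closed, so (\ref{chi}) has a
solution in $\mathcal P$ that is algebraic over $\bar K(\lambda)$. But
(\ref{chi}) has exactly two solutions in $\mathcal P$. Indeed, the leading term
must be $\pm i\lambda^{1/2}$, and the remaining terms follow recursively. These
solutions $\chi_\pm$ are exchanged by $\lambda^{1/2}\to-\lambda^{1/2}$, so both
are algebraic. Their conjugates over $\bar K(\lambda)$ again solve
(\ref{chi}), and therefore $(\chi_+-\chi_-)^2\in\bar K(\lambda)$.

Put $Z=2i\lambda^{1/2}/(\chi_+-\chi_-)$. Then $Z'/Z=\chi_++\chi_-$, so $Z$
solves (\ref{Y}). Since $Z^2$ is rational in $\lambda$ and $Z$ has leading term
$1$, we can write
\[
Z=\prod_r(\lambda-\lambda_r)^{e_r},\qquad
\lambda_r\in\bar K,\quad 2e_r\in\Z\setminus\{0\}.
\]
Insert $Z$ in (\ref{Y}) and divide by $Z$. The coefficient of
$(\lambda-\lambda_r)^{-3}$ is $-e_r(e_r-1)(e_r-2)\lambda_r'^3$. So $e_r$ is $1$
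or $2$ whenever $\lambda_r$ is not constant. Dropping the factors with constant
$\lambda_r$ leaves a monic polynomial $Y\in\bar K[\lambda]$ that solves
(\ref{Y}). Its coefficients obey
\begin{equation}\label{rec}
4\,DY_{l+1}=-\LL_0Y_l,\qquad Y_0=1,\qquad Y_l=0\quad(l>g).
\end{equation}
If $Y_l\in R$, the right-hand side lies in $R$, and by fact 2 it has no
constant term. Thus $Y_{l+1}\in R$, and the lemma follows by induction.
\hfill$\Box$

\begin{lemma}
Let $Y$ be as in Lemma 1, and suppose that the least exponent $s=\min s_j$ is
negative. Then $s=-2/m$ for a positive integer $m$. If $N\geq2$ and the next
exponent $s'$ satisfies $s'<-s$, then $s=-2$ and $s'=1$.
\end{lemma}

\noindent{\it Proof.} Let $c$ and $c'$ be the coefficients of $a^s$ and
$a^{s'}$ in $F$. By (\ref{L}) and (\ref{rec}), every exponent in $Y_l$ is a sum
of at most $l$ of the $s_j$. The least possible exponent is $ls$. In passing
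from $l$ to $l+1$, its coefficient is multiplied by
$-c\,\phi_s(ls)/[4(l+1)s]$. The recursion terminates, so $\phi_s(ls)=0$ for
some $l\geq0$. As $s<0$, this forces $(l+1)s=-2$, which is the first assertion.

Now suppose $s<s'<-s$, and set $\sigma=m(s'-s)$. Then $0<\sigma<4$, and
$\sigma\neq2$ because $s'\neq0$. In particular $s'\notin s\Z$. Every exponent
of $Y_l$ outside $s\Z$ is at least $(l-1)s+s'$. Consequently the exponent
$ls+s'$ can arise in $\LL_0Y_l$ in only two ways: from $(l-1)s+s'$ through the
term $c$, and from $ls$ through the term $c'$. Write the coefficients of
$a^{ls}$ and $a^{(l-1)s+s'}$ in $Y_l$ as
\[
\left(\frac{c}{4m^2}\right)^lA_l\qquad\mbox{and}\qquad
\frac{c'}{c}\left(\frac{c}{4m^2}\right)^lB_l .
\]
Then $A_0=1$, $B_0=0$, and (\ref{rec}) gives
\begin{eqnarray}
(l+1)A_{l+1}&=&2(l+m)(2l+1)(m-1-l)A_l ,\\
(2l+2-\sigma)B_{l+1}&=&(\sigma+2m-2l-2)
\Big[(2l+2m-\sigma)(2l+1-\sigma)B_l\nonumber\\
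&&\qquad\qquad+\,(l+m)(4l+2-\sigma)A_l\Big]. \label{B}
\end{eqnarray}
Thus $A_l>0$ for $l\leq m-1$, and $A_l=0$ for $l\geq m$. The first two steps of
(\ref{B}) give
\begin{equation}
B_1=m(\sigma+2m-2),\qquad
B_2=m(\sigma+2m-4)(6m^2-6+3\sigma-\sigma^2).
\end{equation}

If $m\geq2$, then $B_2>0$. All the factors in (\ref{B}) are positive for
$2\leq l\leq m-1$, so $B_m>0$. If $m=1$, then
$B_2=\sigma(\sigma-2)(3-\sigma)$, which vanishes only for $\sigma=3$.

For $l\geq\max(m,2)$ we have $A_l=0$, and $B_{l+1}$ is a non-zero multiple of
$B_l$, because $\sigma$ is less than $4$ and is not an even integer. The
recursion can therefore terminate only if $m=1$ and $\sigma=3$. This means
$s=-2$ and $s'=1$. \hfill$\Box$

\medskip
Suppose now that the hypothesis of Lemma 1 holds. By (\ref{sol}) every
$\lambda$ is then solvable, and so the same is true in the dual model. Since
$K$ is a countable union of sets of quotients from finite-dimensional spaces,
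Lemma 1 applies to the dual model too. We may thus use Lemma 2 for both models.

It follows that there is at most one negative exponent, of the form $-2/m$, and
at most one positive exponent, of the form $2/m'$. If only one is present, we
have family I. If both are present and $m=m'$, we have family II. If $m'>m$,
Lemma 2 gives the exponents $(-2,1)$, which is family IV. If $m'<m$, its dual
gives $(-1,2)$, which is family III. We have shown that
\begin{center}
$(*)$\quad{\it the hypothesis of Lemma 1 holds only in families I--IV.}
\end{center}
If uncountably many $\lambda$ are solvable, the same countability argument
shows that this hypothesis holds. This completes the proof of Theorem 1.
Positivity of the $c_j$ has not been used.

\subsection{Individual modes}

To prove Theorem 2 we bound the traces and apply $(*)$. By duality we may
assume that $s=\min s_j$ is negative. For each solvable $\lambda\neq0$ we fix
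conjugates $\psi_1,\dots,\psi_M$ with $M\leq12$, their trace $\tau$, and values
of the square roots that occur below. A ``finite list'' will always mean one
that depends only on the model.

\medskip
\noindent{\bf 1. Poles of the trace.} Let $P$ be an irreducible element of $R$.
Extend its valuation $v$ to $\bar K$, with $v(P)=1$, and put $e=v(F)$. The
element $P$ does not divide $DP$. Otherwise $DP/P$ would be an element of $R$
bounded at $a=0$ and $a=\infty$, hence a constant, and $P$ would be a monomial.
Therefore $\partial=(P/DP)D$ acts on the leading term of an expansion in powers
of $P$ as $P\,d/dP$ does. That is, $\partial f/f-v(f)$ has positive valuation
for every $f\neq0$ in $\bar K$.

Suppose first that $e\leq1$, and put $\psi_r=(DP/P)\varphi$. Equation
(\ref{psi}) becomes
\[
\partial\varphi+\varphi^2-\left(1-\tfrac e2+O(P)\right)\varphi=O(P).
\]
We cannot have $v(\varphi)<0$, since $\varphi^2$ would then dominate. So
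$\varphi$ reduces at $P$ to $0$ or to $1-e/2$. Summing over $r$, we find an
integer $n_P\geq0$ such that $\tau-\frac12n_P\,DP/P$ is regular at $P$. Only
finitely many $n_P$ are non-zero, and we set
\[
\Pi=\prod_{v(F)\leq1}P^{\,n_P}\in R .
\]

Suppose next that $e\geq2$. Then $v(V)\geq e-1$ and
$v(f')\geq v(f)+e/2-1$, the latter strictly if $v(f)=0$. Equation (\ref{chi})
now forces $\chi=\pm i\sqrt\lambda+\rho$ with $v(\rho)>0$. If $e\geq3$, the
equation $\rho'+(\pm2i\sqrt\lambda+\rho)\rho=V$ gives in addition
$v(\rho)\geq e-1$. In both cases $v(\rho/W)>-1$. Since $\psi=\chi/W-1$,
\begin{equation}\label{rep}
v\left(\tau-\epsilon_P\,\frac{i\sqrt\lambda}{W}\right)>-1
\end{equation}
for an integer $\epsilon_P$ with $|\epsilon_P|\leq M$ and
$\epsilon_P\equiv M \pmod 2$.

There are finitely many patterns $(\epsilon_P)$. For each pattern that occurs,
choose one $\lambda$ that realizes it, and let $H\in K$ be the corresponding
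function $(\tau-D\Pi/2\Pi)/\sqrt\lambda$. If $F$ is reduced, take $H=0$. For
any $\lambda$ with the same pattern, the function
\[
J=\tau-\frac{D\Pi}{2\Pi}-\sqrt\lambda\,H\in K
\]
has valuation greater than $-1$ at every $P$. Valuations on $K$ are integers,
so $J\in R$.

\medskip
\noindent{\bf 2. Behaviour at $a=0$.} Put $\delta=2+s/2$. Let $S$ be the
additive semigroup generated by $0$, $-s$, $|\delta|$ and the $s_j-s$. The
expansions of $b-\delta$ and $\lambda/F$ contain only positive exponents from
$S$. By (\ref{psi}), $\psi_r$ has no negative exponent, and its constant term
$\alpha$ satisfies
\begin{equation}\label{zero}
\alpha(\alpha+\delta)=0 .
\end{equation}
All the exponents of $\psi_r$ lie in $S$. Indeed, the least exponent $\gamma$
outside $S$ would have to satisfy $\gamma+2\alpha+\delta=0$, which gives
$\gamma=|\delta|\in S$.

\medskip
\noindent{\bf 3. Behaviour at $a=\infty$.} With $s_*=\max s_j$, there are three
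cases:
\begin{equation}\label{inf}
\psi_r=o(1)+\left\{
\begin{array}{ll}
0\ \mbox{ or }\ -2-s_*/2, & s_*>0,\\[2pt]
-1\pm\sqrt{1-\lambda/\kappa}, & s_*<0,\ \kappa\neq0,\\[2pt]
-1\pm i\sqrt\lambda/W, & s_*<0,\ \kappa=0 .
\end{array}\right.
\end{equation}
The first two lines follow from the leading order of (\ref{psi}). In the third
case $W\to0$ and $V=O(W^2)$, so (\ref{chi}) gives
$\chi=\pm i\sqrt\lambda+O(W^2)$.

\medskip
\noindent{\bf 4. Size of the trace.} The function $D\Pi/\Pi$ is bounded at both
ends. Steps 2 and 3 therefore determine the negative and the positive powers in
$J$. They show that $J$ is a constant plus $\sqrt\lambda$ times a member of a
finite list. Absorbing that member into $H$, we obtain
\begin{equation}\label{tau}
\tau=\frac{D\Pi}{2\Pi}+\sqrt\lambda\,H+\mbox{const},
\end{equation}
where $H$ belongs to a finite list and is bounded at $a=0$. If $F$ is reduced,
$H$ vanishes except in the third case of (\ref{inf}), where it is a finite sum
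of positive powers of $a$.

Multiply $\Pi$ by a monomial so that its lowest term is $1$. This changes only
the constant in (\ref{tau}). Let $\beta\in\Gamma$, $\beta\geq0$, be the highest
exponent of $\Pi$. By (\ref{tau}) and step 2, the exponents of $D\Pi/\Pi$ at
$a=0$ lie in a fixed finitely generated semigroup of non-negative numbers. The
same then holds for $\Pi$. Such a semigroup has finitely many elements below
any bound. So a bound on $\beta$ confines $\tau$ to the quotients of a fixed
finite-dimensional space, and $(*)$ gives
\begin{center}
$(**)$\quad\parbox[t]{11.5cm}{\it outside families I--IV, only finitely many
solvable $\lambda$ have $\beta$ below any given bound.}
\end{center}

Let $[f]_0$ and $[f]_\infty$ denote the constant terms of $f$ at the two ends.
From (\ref{tau}),
\begin{equation}\label{beta1}
\beta=2\left([\tau]_\infty-[\tau]_0\right)
-2\sqrt\lambda\left([H]_\infty-[H]_0\right).
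\end{equation}
Using (\ref{zero}) and (\ref{inf}), this becomes
\begin{equation}\label{beta}
\beta=\beta_0+\beta_1\sqrt\lambda+\beta_2\sqrt{1-\lambda/\kappa},
\end{equation}
where $(\beta_0,\beta_1,\beta_2)$ belongs to a finite list, $\beta_0$ is real
and $\beta_2$ is an integer. The last term is present only if $s_*<0$ and
$\kappa\neq0$.

\medskip
\noindent{\it Proof of Theorem 2(a).} For reduced $F$ the terms with $H$ in
(\ref{beta1}) vanish. If $s_*>0$, then $\beta=\beta_0$. If $s_*<0$ and
$\kappa=0$, then $\beta_1$ is purely imaginary, because the expansion of $1/W$
is real. So again $\beta=\beta_0$ for $\lambda>0$. If $s_*<0$ and $\kappa>0$,
then $\beta_1=0$, and $|\mbox{Re}\sqrt{1-\lambda/\kappa}|<1$ for $\lambda>0$.
In all three cases $\beta$ is bounded, and $(**)$ applies. \hfill$\Box$

\medskip
\noindent{\it Proof of Theorem 2(b).} Let $L$ be the field generated over $\Q$
by $\kappa$, the $s_j$ and the finite list of triples. By $(**)$, the number
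$C=\beta-\beta_0\in L$ is non-zero for all but finitely many solvable
$\lambda=n^2-1$. If $\beta_1\neq0$, squaring the relation
$C-\beta_1\sqrt\lambda=\beta_2\sqrt{1-\lambda/\kappa}$ shows that
$\sqrt\lambda\in L$. If $\beta_1=0$, then $\beta_2\neq0$ and
$\sqrt{1-\lambda/\kappa}\in L$. This second case occurs only in a one-sided
model with $\kappa\neq0$. There the hypothesis $\rho_{0s}\neq0$ gives
$\kappa\neq-1$.

In either case $\theta(n^2-\gamma)$ is a square in $L$, where $(\theta,\gamma)$
is $(1,1)$ or $(-1/\kappa,1+\kappa)$, and $\theta\gamma\neq0$. Cassels
\cite{cassels} proved that a finitely generated field of characteristic zero
embeds in $\Q_p$ for infinitely many primes $p$, in such a way that finitely
many prescribed non-zero elements become units. We apply this to $L$, $\theta$
and $\gamma$. For each such odd $p$, the residue of $\theta(n^2-\gamma)$ must
be zero or a square modulo $p$. The sum of its Legendre symbols over all $n$
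modulo $p$ is $\pm1$, so $n$ is confined to at most $(p+3)/2$ residue classes.
By the Chinese remainder theorem, the upper density of these $n$ is at most
$\prod(p+3)/2p$, taken over any finite set of such primes. This product can be
made arbitrarily small. \hfill$\Box$

\subsection{Models without solvable modes}

We now prove Theorem 3. Suppose that some $\lambda>0$ is solvable.

We first show that every solution $\psi\in\bar K$ of (\ref{psi}) tends to zero
at $a=0$. In case (a) we have $\delta=0$, and this follows from (\ref{zero}).
In cases (b) and (c) we have $\delta=1$ and
\[
b=1+\frac{c_{\rm dust}}{2c_{\rm rad}}\,a+o(a),\qquad\frac{\lambda}{F}=O(a^2).
\]
If $\psi=-1+\rho$ with $\rho\to0$, equation (\ref{psi}) reads
\[
D\rho-\rho+\rho^2+(b-1)(\rho-1)+\lambda/F=0 .
\]
This excludes exponents less than $1$ in $\rho$. The coefficient of $a$ then
gives $c_{\rm dust}=0$, a contradiction.

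Next, the difference $\Delta$ of two solutions satisfies
$D\Delta+(\psi_1+\psi_2+b)\Delta=0$. If $\Delta\neq0$, its leading exponent
would be both positive and equal to $-\delta\leq0$. So the solution in $\bar K$
is unique. Hence $M=1$ and $\tau=\psi\in K$, with $[\tau]_0=0$. By uniqueness,
$\psi$ is also real.

If $F$ is reduced, (\ref{beta1}) gives $\beta=2[\tau]_\infty\geq0$. When
$s_*<0$ and $\kappa\geq0$, this contradicts (\ref{inf}), where the constant
term has negative real part. When $s_*>0$, it forces $\beta=0$. Then $\Pi=1$,
so $\psi$ is constant and therefore zero, which contradicts (\ref{psi}).

It remains to treat case (c) when the polynomial
\[
a^2F=c_\Lambda a^4+\kappa a^2+c_{\rm dust}\,a+c_{\rm rad}
\]
has a multiple root $a_0$. If $c_\Lambda=0$, then $a^2F=\kappa(a-a_0)^2$ with
$\kappa>0$ and $a_0$ real. If $c_\Lambda>0$, the root is also real. Otherwise
the quartic would be a multiple of the square of a quadratic, and the absence
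of a cubic term would force $c_{\rm dust}=0$. Thus
\[
a^2F=c_\Lambda(a-a_0)^2(a^2+2a_0a+a_1),
\]
where $a_1>0$ because $c_{\rm rad}>0$. The last factor is positive at $a_0$. In
both cases, therefore, $W$ has a simple zero with real slope at the real point
$a_0$. By (\ref{rep}) with $M=1$, the real function $\psi$ has a non-zero
imaginary residue there. This is impossible, and Theorem 3 is proved.

\section{Observational considerations}

The theorems settle the three models with a cosmological constant for which
\cite{fg} gave only asymptotic solutions. With radiation or with dust, every
mode is solvable, and this remains true when curvature and a stringlike fluid
are added. With stiff matter the flat model has a reduced $F$, so by Theorem 3
no mode is solvable.

Theorem 3 also applies to the standard cosmological model. An arbitrarily small
amount of radiation added to dust and $\Lambda$ removes every solvable mode.
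The Heun-type functions of \cite{bdm} therefore cannot be reduced to
quadratures for any physical wavenumber.

In the solvable two-fluid models the transfer function follows from
(\ref{sol}). Take a line of the table in Section 3.1, with $F>0$ for all $a>0$.
Let $\lambda$ be large enough that $\nu^2$ and the coefficients of $Y$ are
positive. Let $b_-$ and $b_+$ be the lowest and highest of these coefficients.
Here $\delta=1$ for radiation and $\delta=3/2$ for dust. Near $a=0$ we have
$aWY\simeq\sqrt c\,b_-a^{1-\delta}$. So the mode that tends to $1$ at the big
bang is
\begin{equation}
h=\frac{\delta\sqrt{c\,b_-Y}}{\nu\,a}\,\sin\Phi(a),\qquad
\Phi(a)=\nu\int_0^a\frac{da}{aWY} .
\end{equation}
At late times it freezes at the value
\begin{equation}
T(\lambda)=\frac{\delta\sqrt{c\,b_-b_+}}{\nu}\,\sin\Phi(\infty).
\end{equation}
For $\kappa=0$ we obtain, in particular:
\begin{itemize}
\item dust and $\Lambda$, in agreement with \cite{ss}:
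\begin{equation}
T=\frac{6c\sqrt d\;\sin\Phi(\infty)}{\sqrt{64\lambda^3+27c^2d}}\ ;
\end{equation}
\item dust and walls:
\begin{equation}
T=\frac{9cd\,\sin\Phi(\infty)}
{\sqrt{256\lambda^4-224\,cd\,\lambda^2+81c^2d^2}}\ .
\end{equation}
\end{itemize}
The envelopes fall as $\lambda^{-3/2}$ and $\lambda^{-2}$, so the frozen
spectrum distinguishes the two kinds of accelerating matter.

The curvature and the stringlike density enter $T(\lambda)$ only through
$\kappa$. A closed Universe with open dynamics thus has the same transfer
function as an open Universe with the same $F$. In the tensor sector they
differ only through the allowed values of $\lambda$ and the spatial harmonics.
Theorem 2 shows that the passage to a discrete spectrum does not make such a
closed model solvable when its open counterpart is not.

\section{Conclusions}

We have classified the mixtures of perfect fluids with constant equations of
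state whose gravitational waves are given by quadratures at all wavelengths.
They are the four families of Section 2.2. None has more than two fluids
besides the stringlike one, and none has two decelerating or two accelerating
fluids.

For flat and open Universes, solvability on any interval of wavenumbers already
places the model in one of these families. For closed Universes, solvability of
a positive fraction of the modes does so, provided that there is a stringlike
fluid or that both accelerating and decelerating matter are present. With
radiation, dust and a positive cosmological constant, no physical mode is
solvable.

One class is not settled mode by mode, namely closed one-sided models without a
stringlike fluid. Theorem 1 holds for them, but their physical spectrum can
contain infinitely many solvable modes, as stiff matter shows, and we have not
determined which modes these are. Our results concern quadratures and do not
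exclude representations by hypergeometric or Heun functions. Finally, we have
treated strings and walls as perfect fluids, as in \cite{fg}. The anisotropic
stress of a real defect network would modify equation (\ref{h}).

\begin{thebibliography}{99}
\bibitem{kt} M. Kamionkowski and N. Toumbas, Phys. Rev. Lett. {\bf 77}, 587
(1996).
\bibitem{lk} E. M. Lifshitz and I. M. Khalatnikov, Adv. Phys. {\bf 12}, 185
(1963).
\bibitem{fg} J. C. Fabris and S. V. B. Gon\c{c}alves, {\it Gravitational waves
in an expanding Universe}, arXiv preprint (1998).
\bibitem{ss} T. Sasaki and H. Suzuki, {\it Exact solutions of primordial
gravitational waves}, arXiv:1806.08052.
\bibitem{sasaki} T. Sasaki, {\it Analytical Study on Cosmological Perturbations
with Exact Solutions}, doctoral thesis, Hokkaido University (2020).
\bibitem{bdm} M. Bianchi, G. Dibitetto and J. F. Morales, JCAP {\bf 12}, 040
(2024), arXiv:2408.03243.
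\bibitem{ssm} T. Stachowiak, M. Szyd{\l}owski and A. J. Maciejewski,
{\it Non-integrability of density perturbations in the FRW universe},
arXiv:gr-qc/0508119.
\bibitem{drach} J. Drach, C. R. Acad. Sci. Paris {\bf 168}, 337 (1919).
\bibitem{brezhnev} Yu. V. Brezhnev, {\it Spectral/quadrature duality:
Picard--Vessiot theory and finite-gap potentials}, arXiv:1011.1642.
\bibitem{combot} T. Combot, {\it Integrability of the one dimensional
Schr\"odinger equation}, arXiv:1609.04348.
\bibitem{dg} J. J. Duistermaat and F. A. Gr\"unbaum, Commun. Math. Phys.
{\bf 103}, 177 (1986).
\bibitem{kovacic} J. J. Kovacic, J. Symbolic Comput. {\bf 2}, 3 (1986).
\bibitem{tv} G. Darboux, C. R. Acad. Sci. Paris {\bf 94}, 1645 (1882);
A. Treibich and J.-L. Verdier, C. R. Acad. Sci. Paris I {\bf 311}, 51 (1990).
\bibitem{bgv} R. Brustein, M. Gasperini and G. Veneziano, Phys. Lett. B
{\bf 431}, 277 (1998).
\bibitem{su} M. F. Singer and F. Ulmer, J. Symbolic Comput. {\bf 16}, 37
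(1993).
\bibitem{maclane} S. Mac Lane, Bull. Amer. Math. Soc. {\bf 45}, 888 (1939).
\bibitem{cassels} J. W. S. Cassels, Bull. Austral. Math. Soc. {\bf 14}, 193
(1976).
\end{thebibliography}

\end{document}
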